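\documentclass[11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\Iso}{\mathrm{Isom}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\matR}{\mathbb{R}}
\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matH}{\mathbb{H}}

\title[Many cusped hyperbolic 3--manifolds bound geometrically]{A short proof that many cusped hyperbolic 3--manifolds \\ bound geometrically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kolpakov and Riolo that super-exponentially many cusped hyperbolic $3$-manifolds, arithmetic as well as non-arithmetic, bound geometrically. The two cases are treated together, by colouring a right-angled $4$-polytope with $14$ facets with elements of a virtually free group.

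\medskip
\noindent\textit{2010 AMS Classification: } 57R90, 57M50, 20F55.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{hyperbolic manifold} we mean a connected, orientable, complete Riemannian manifold with curvature $-1$ and finite volume. It has no boundary unless we say otherwise. Arithmeticity is understood as in \cite{VS}.

A hyperbolic $3$-manifold \emph{bounds geometrically} when it is the whole of the totally geodesic boundary of some hyperbolic $4$-manifold. This notion was studied by Long and Reid \cite{LR}, and there are obstructions to it for closed manifolds \cite{LR} as well as for cusped ones \cite{KRR}. Kolpakov and Riolo \cite{KR} showed that cusped examples are nevertheless abundant. Our purpose is to give a simpler proof of their theorem, in its full form. We write $D(W)$ for the double of $W$ along its boundary.

\begin{thm}[Kolpakov -- Riolo]\label{thm:main}
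One can find positive constants $C,K,v_0,s_0$ and a sequence of hyperbolic $4$-manifolds $W_k$, each with connected, non-compact, totally geodesic boundary $M_k$, having the following properties:
\begin{enumerate}
\item no two of the $M_k$ are homeomorphic;
\item every $M_k$ is arithmetic;
\item for each $v\geq v_0$, at least $v^{Cv}$ of the $M_k$ have volume at most $v$;
\item every closed geodesic of every $M_k$ has length at least $s_0$;
\item no two of the $D(W_k)$ are homeomorphic;
\item every $D(W_k)$ is arithmetic;
\item $\Vol(W_k)=K\cdot\Vol(M_k)$ for all $k$.
\end{enumerate}
The same holds with ``non-arithmetic'' in place of ``arithmetic'' in both (2) and (6).
\end{thm}

The proof in \cite{KR} uses a different construction in each case. It first glues $3$-dimensional blocks along regular graphs, which are counted by results on random graphs. It then embeds the resulting manifolds by Martelli's method \cite{M}, and closes up the unwanted boundary components with a free involution. The manifolds are distinguished by means of the Epstein -- Penner decomposition, Margulis' commensurator theorem and the Kazhdan -- Margulis theorem.

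Two later papers count geometric boundaries in higher dimensions too. Chu and Kolpakov \cite{CK} treat arithmetic manifolds, using the embedding theorem of \cite{KRS} and a counting argument from \cite{BGLS}. Kolpakov, Riolo and Slavich \cite{KRiS} count commensurability classes of non-arithmetic ones, building on \cite{GL}. Both rest on the separability theorem of \cite{BHW}, and their counting statements do not include (5)--(7).

We use none of these results. Apart from textbook facts on hyperbolic lattices and reflection groups, we need only Vinberg's arithmeticity criterion and Mostow -- Prasad rigidity. The proof has three steps.

First, a box and eight spheres define a right-angled polytope $P\subset\matH^4$ with a preferred facet $F$. One parameter decides whether $P$ and $F$ are both arithmetic or both non-arithmetic.

Second, we colour the facets of $P$ with generators of a virtually free group, in such a way that every colour, except that of $F$ itself, occurs on a neighbour of $F$. Each finite-index subgroup of a free group of rank two then gives a $4$-manifold whose boundary is connected from the start, so there is nothing to embed or to close up.

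Third, all the resulting fundamental groups contain a fixed infinite normal subgroup of the reflection group. A compactness argument deduces from this that few of them are isomorphic. It applies equally to the boundaries and to the doubles, arithmetic or not.

Several of the ideas come from earlier work. The use of a non-arithmetic right-angled $4$-polytope with a non-arithmetic facet is due to \cite{KR}, where such a polytope is assembled from copies of a Coxeter pyramid. Colourings go back to \cite{Ves,DJ}, and were applied to geometric boundaries in \cite{KMT}. Counting manifolds by pulling back subgroups of a free group is the method of \cite{Lu,BGLM,BGLS}. The closest precedent for our second step is \cite{CK}, where a colouring is combined with a retraction of a reflection group onto a virtually free subgroup in order to produce non-orientable $3$-manifolds, which are embedded afterwards.

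\section{The polytopes}\label{sec:polytopes}

\subsection{Right-angled polytopes}\label{sec:coxeter}

We recall some standard facts, for which we refer to \cite{VS}. Let $Q\subset\matH^d$ be a right-angled polytope of finite volume. The reflections in its facets generate a lattice $\Gamma_Q$, and $Q$ meets each orbit exactly once. The defining relations of $\Gamma_Q$ say that the generators are involutions, and that the reflections in adjacent facets commute. The stabiliser of a point of $Q$ is generated by the commuting reflections in the facets through that point.

The \emph{Gram matrix} $(g_{ij})$ of $Q$ consists of the Lorentzian products of the outward unit normals to its facets. We need the non-compact case of Vinberg's criterion.

\begin{thm}[Vinberg \cite{V67}, see also \cite{VS}]\label{thm:vinberg}
If $Q$ is non-compact, then $\Gamma_Q$ is arithmetic if and only if all the cyclic products $(2g_{i_1i_2})(2g_{i_2i_3})\cdots(2g_{i_mi_1})$ belong to $\matZ$.
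\end{thm}

\subsection{A box and eight spheres}\label{sec:box}

We work in the upper half-space $\matH^4=\matR^3\times(0,\infty)$, with coordinates $(x,y,z)$ on $\matR^3$. A plane or a sphere in $\matR^3$ bounds a hyperplane of $\matH^4$, which we denote by the same letter. From now on we fix
\[
t=1\quad\text{(the arithmetic case)}\qquad\text{or}\qquad t=1/\sqrt2\quad\text{(the non-arithmetic case)}.
\]
The box $B=[0,1]\times[0,1]\times[-1,2t]$ is bounded by the six planes
\[
X_0,X_1\colon\ x=0,1;\qquad Y_0,Y_1\colon\ y=0,1;\qquad Z_-,Z_+\colon\ z=-1,2t.
\]
Consider also the following eight spheres, arranged in four levels.
\[
\begin{array}{c|cccc}
\text{level } i & 1 & 2 & 3 & 4\\ \hline
\text{centre of } S_i & (1,0,-1) & (0,0,0) & (1,0,t) & (0,0,2t)\\
\text{centre of } S'_i & (0,1,-1) & (1,1,0) & (0,1,t) & (1,1,2t)\\
\text{radius} & 1 & 1 & t & 1
\end{array}
\]

\begin{defn}
Let $P$ be the part of $B\times(0,\infty)$ that lies outside the eight open half-balls bounded by these spheres, and let $F=P\cap Y_0$.
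\end{defn}

\begin{prop}\label{prop:P}
The polytope $P$ is right-angled and has finite volume, and each of the $14$ hyperplanes above carries a facet of it. The facet $F$ is a non-compact right-angled polyhedron of finite volume, whose neighbours are
\[
X_0,\ X_1,\ Z_-,\ Z_+,\ S_1,\ S_2,\ S_3,\ S_4.
\]
\end{prop}

\begin{proof}
We first check that any two of the hyperplanes are orthogonal or disjoint in $\matH^4$. This is clear for two planes. The centre of each sphere lies either on a given plane or at least a radius away from it. For two spheres of radii $\rho,\rho'$, with centres at distance $\delta$, we need $\delta^2=\rho^2+\rho'^2$ or $\delta\geq\rho+\rho'$.
\begin{itemize}
\item On the same level, $\delta^2=2$, and the common radius is $1$ or $1/\sqrt2$.
\item On consecutive levels, $\delta^2=\rho^2+\rho'^2$.
\item On levels $2$ and $4$, both radii are $1$ and $\delta^2\in\{4t^2,4t^2+2\}\subset\{2,4,6\}$.
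\item The height of level $1$ differs from those of levels $3$ and $4$ by at least $\rho+\rho'$.
\end{itemize}
In particular, the centre of each sphere, which is a point of $B$, lies outside the other seven closed balls. Hence every hemisphere carries a facet of $P$, and each of $S_1,\ldots,S_4$ carries a face of $F$. The corresponding statements for the planes are seen near the ideal vertex $\infty$. The hyperplanes $Y_1,S'_1,\ldots,S'_4$ miss $Y_0$, which gives the list of neighbours. They are orthogonal to $Y_0$, so $F$ is right-angled too.

We now show that the eight closed balls cover $B$. The reflection $z\mapsto2t-z$ exchanges levels $2$ and $4$. So it suffices to cover a point $(x,y,z)\in B$ with $z$ between $0$ and $\tau\in\{-1,t\}$, using the unit balls at $(0,0,0)$, $(1,1,0)$ and the balls of radius $|\tau|$ at $(1,0,\tau)$, $(0,1,\tau)$. We may assume $z^2\leq1/2$: this is automatic if $\tau=1/\sqrt2$, and for $|\tau|=1$ we can apply the symmetry $(x,y,z)\mapsto(1-x,y,\tau-z)$. Reflecting in the diagonals of the unit square, we may also assume $y\leq\min(x,1-x)$. The balls at $(0,0,0)$ and $(1,0,\tau)$ are given by $f_1\leq0$ and $f_2\leq0$, where
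\[
f_1=x^2+y^2+z^2-1,\qquad f_2=(1-x)^2+y^2+z^2-2\tau z.
\]
If $x\leq1/2$, then $f_1\leq\frac14+\frac14+\frac12-1=0$. If $x\geq1/2$, then
\[
(1-x)f_1+xf_2=\big(y^2-(1-x)^2\big)+z(z-2x\tau)\leq0,
\]
so one of $f_1,f_2$ is non-positive.

It follows that the ideal boundary of $P$ has empty interior in $\partial\matH^4$. In the Klein model, the convex Euclidean polyhedron that defines $P$ therefore lies in the closed unit ball. Thus $P$ and $F$ are convex hulls of finitely many ordinary or ideal points, and have finite volume.
\end{proof}

Let $\Gamma=\Gamma_P$, and let $\Delta<\Gamma$ be generated by the reflections in the eight neighbours of $F$. The group $\Delta$ preserves $Y_0\cong\matH^3$ and each of its sides, and we identify it with $\Gamma_F<\Iso(\matH^3)$.

\begin{prop}\label{prop:arithm}
The lattices $\Gamma$ and $\Delta$ are both arithmetic if $t=1$, and both non-arithmetic if $t=1/\sqrt2$.
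\end{prop}

\begin{proof}
The off-diagonal entries of the Gram matrix of $P$ are $0$ or $-1$ for two planes, $-\delta/\rho$ for a plane at distance $\delta$ from the centre of a sphere of radius $\rho$, and $(\rho^2+\rho'^2-\delta^2)/(2\rho\rho')$ for two spheres as above. The Gram matrix of $F$ is the submatrix indexed by the neighbours of $F$, since these are orthogonal to $Y_0$.

If $t=1$, every $2g_{ij}$ is an integer. If $t=1/\sqrt2$, the three neighbours $Z_-,Z_+,S_2$ of $F$ give the cyclic product $(-2)(-4t)(-2)=-8\sqrt2$. Now apply Theorem \ref{thm:vinberg}.
\end{proof}

\section{The manifolds}\label{sec:manifolds}

\subsection{The colouring}\label{sec:colouring}

Consider the groups
\[
T=\langle a,b,c\mid a^2,b^2,c^2\rangle,\qquad G=T\times(\matZ/2\matZ)^5,\qquad \widehat G=G\times\matZ/2\matZ.
\]
Let $e_1,\ldots,e_5$ be a basis of $(\matZ/2\matZ)^5$, and let $e_0$ generate the last factor of $\widehat G$. We give $F$ the colour $e_0$, and colour the other $13$ facets of $P$ as follows.
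\[
\begin{array}{c|ccc|ccccc}
\text{colour} & a & b & c & e_1 & e_2 & e_3 & e_4 & e_5\\ \hline
\text{neighbour of } F & Z_- & Z_+ & S_2 & X_0 & X_1 & S_1 & S_3 & S_4\\
\text{other facet} & & & & S'_2 & S'_3 & S'_4 & Y_1 & S'_1
\end{array}
\]
One reads from the coordinates that
\begin{itemize}
\item[(i)] the facets coloured $a$, $b$, $c$ are pairwise disjoint in $\matH^4$;
\item[(ii)] two facets with the same colour are disjoint in $\matH^4$.
\end{itemize}
By (i), adjacent facets have commuting colours. Sending each reflection to the colour of its facet therefore defines an epimorphism $\psi\colon\Gamma\to\widehat G$. The row of neighbours in the table shows that
\begin{equation}\label{eq:onto}
\psi(\Delta)=G.
\end{equation}

\subsection{Subgroups and manifolds}\label{sec:subgroups}

The words of even length form a subgroup $L$ of index $2$ in $T$, which is free on $ab$ and $ac$. For a subgroup $H<L$ of finite index $n$, we put
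\[
\Gamma_H=\psi^{-1}(H),\qquad\Delta_H=\Delta\cap\Gamma_H.
\]
By \eqref{eq:onto}, we have $[\Gamma:\Gamma_H]=128n$ and $[\Delta:\Delta_H]=64n$. Moreover $\psi(\Gamma_H)=\psi(\Delta_H)=H$, so each of the two groups determines $H$.

\begin{prop}\label{prop:bound}
There is a hyperbolic $4$-manifold $W_H$ with connected, non-compact, totally geodesic boundary $M_H$ such that
\[
M_H=\matH^3/\Delta_H,\quad D(W_H)=\matH^4/\Gamma_H,\quad \Vol(M_H)=64n\Vol(F),\quad \Vol(W_H)=64n\Vol(P).
\]
\end{prop}

\begin{proof}
A non-trivial element of finite order in $\Gamma$ fixes a point, so it is conjugate to a product of reflections in distinct facets through a point of $P$. By (i) and (ii), these facets have distinct colours, at most one of which is among $a,b,c$. Hence the image of the element under $\psi$ has order $2$. As $L$ is torsion-free, so is $\Gamma_H$. The homomorphism $\widehat G\to\{\pm1\}$ that sends every colour to $-1$ is trivial on $L$, so $\Gamma_H$ preserves orientation. Thus $N=\matH^4/\Gamma_H$ is a hyperbolic manifold.

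The manifold $N$ is tessellated by copies $P_u$ of $P$, indexed by the cosets $u\in H\backslash\widehat G$. A facet of $P_u$ with colour $g$ is glued by the identity to the same facet of $P_{ug}$. Let $W_H$ be the union of the $64n$ tiles with $u\in H\backslash G$, and let $W'_H$ be the union of the remaining ones. Since $F$ is the only facet whose colour is not in $G$, the intersection $M_H=W_H\cap W'_H$ is the union of all the copies of $F$. Since $e_0$ is central, the identity maps $P_u\to P_{ue_0}$ define an isometric involution of $N$. It exchanges $W_H$ with $W'_H$, and its fixed set is $M_H$. Therefore $M_H=\partial W_H$ is totally geodesic and $N=D(W_H)$.

The boundary $M_H$ consists of copies $F_u$ of $F$, with $u\in H\backslash G$, where $F_u$ is glued to $F_{ug}$ along the face cut out by the neighbour of colour $g$. By \eqref{eq:onto}, the map $\psi$ identifies $\Delta_H\backslash\Delta$ with $H\backslash G$, so this is exactly the tessellation of $\matH^3/\Delta_H$. In particular $M_H$ is connected and non-compact. Every tile of $W_H$ meets $M_H$, so $W_H$ is connected as well. The volumes are obtained by counting tiles.
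\end{proof}

\subsection{Distinguishing the manifolds}\label{sec:distinguish}

For $d\geq3$, Mostow -- Prasad rigidity \cite{Mos,Pra} says that isomorphic lattices in $\Iso(\matH^d)$ are conjugate. We combine it with two standard properties of a lattice $\Lambda<\Iso(\matH^d)$, for which see \cite[Chapter 12]{Rat}. Every $\Lambda$-orbit in $\partial\matH^d$ is dense, and $\matH^d$ is covered by a bounded neighbourhood of any orbit $\Lambda p$ together with a family of pairwise disjoint open horoballs.

\begin{lemma}\label{lem:count}
Let $\Lambda<\Iso(\matH^d)$ be a lattice, with $d\geq3$, and let $R$ be a normal subgroup of $\Lambda$ that contains a loxodromic element. There is a constant $\mu$ with the following property. If $R<\Lambda_1<\Lambda$ and $[\Lambda:\Lambda_1]=m<\infty$, then at most $\mu m$ finite-index subgroups of $\Lambda$ are isomorphic to $\Lambda_1$, and they all have index $m$.
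\end{lemma}

\begin{proof}
The set
\[
E=\{g\in\Iso(\matH^d)\mid gRg^{-1}\subset\Lambda\}
\]
is a union of cosets $\Lambda g$. We claim that there are finitely many of them.

Let $h_0\in R$ be loxodromic, with translation length $\ell$, and let $p$ be a point of its axis. By density, there are $\Lambda$-conjugates $h_1,\ldots,h_d\in R$ of $h_0$ such that the attracting fixed points of $h_0,\ldots,h_d$ do not all lie on the boundary of one hyperplane. An isometry that commutes with every $h_i$ fixes these $d+1$ points, and so is the identity. Hence an isometry $g$ is determined by the elements $gh_0g^{-1},\ldots,gh_dg^{-1}$.

No horoball contains a whole geodesic line, so there is a constant $r$ such that every line passes within distance $r$ of $\Lambda p$. Let $g\in E$. The point $gp$ lies on the axis of $gh_0g^{-1}$, and this element of $\Lambda$ translates its axis by $\ell$. So $gp$ is within $r+\ell$ of $\Lambda p$. After changing $g$ in its coset $\Lambda g$, we have $\dist(gp,p)\leq r+\ell$, and then
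\[
\dist(gh_ig^{-1}p,\,p)\leq2(r+\ell)+\dist(h_ip,p)\qquad(i=0,\ldots,d).
\]
Since $\Lambda$ is discrete, this leaves finitely many possibilities for the elements $gh_ig^{-1}\in\Lambda$, and hence for $g$. This proves the claim, and we write $E=\Lambda g_1\cup\ldots\cup\Lambda g_\mu$.

Now let $\Lambda_2<\Lambda$ be a finite-index subgroup isomorphic to $\Lambda_1$. By rigidity, $\Lambda_2=g\Lambda_1g^{-1}$ for some isometry $g$. Comparing co-volumes gives $[\Lambda:\Lambda_2]=m$, and $g\in E$ because $R<\Lambda_1$. So $\Lambda_2$ is conjugate in $\Lambda$ to one of the $\mu$ groups $g_j\Lambda_1g_j^{-1}$. As a subgroup of index $m$ has at most $m$ conjugates in $\Lambda$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The group $L$ has at least $n!$ subgroups of index $n$. Indeed, given a permutation $\sigma$ of $\{1,\ldots,n\}$, let $ab$ act as the cycle $(1\,2\,\ldots\,n)$ and $ac$ as $\sigma$. The stabiliser of $1$ has index $n$. It determines $\sigma$, since it contains $(ab)^{1-j}(ac)(ab)^{i-1}$ exactly when $\sigma(i)=j$.

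The hyperplanes $S_1$ and $S_4$ are ultraparallel, because $1+2t>2$. If $s_1,s_4\in\Delta$ are the reflections in them, then $(s_1s_4)^2$ is a loxodromic element of $\Delta\cap\ker\psi$. So Lemma \ref{lem:count} applies to the pairs
\[
(\Lambda,R)=(\Gamma,\ \ker\psi)\qquad\text{and}\qquad(\Lambda,R)=(\Delta,\ \Delta\cap\ker\psi).
\]
Say that two finite-index subgroups $H,H'<L$ \emph{clash} if $\Gamma_H\cong\Gamma_{H'}$ or $\Delta_H\cong\Delta_{H'}$. By the lemma, there is a constant $\kappa$ such that a subgroup of index $n$ clashes with at most $\kappa n$ subgroups, itself included, and all of them have index $n$. Choosing subgroups one at a time, we find for every $n$ at least $(n-1)!/\kappa$ subgroups of index $n$, no two of which clash.

List all the chosen subgroups as $H_1,H_2,\ldots$, and put $W_k=W_{H_k}$ and $M_k=M_{H_k}$. We check the required properties.
\begin{itemize}
\item Items (1) and (5) hold because the fundamental groups $\Delta_{H_k}$ are pairwise non-isomorphic, and so are the $\Gamma_{H_k}$.
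\item Items (2) and (6), in both versions, follow from Proposition \ref{prop:arithm}, since these groups have finite index in $\Delta$ and $\Gamma$.
\item For (3), let $v_1=64\Vol(F)$ and $n=\lfloor v/v_1\rfloor$. At least $(n-1)!/\kappa$ of the $M_k$ have volume $nv_1\leq v$. The logarithm of this number is asymptotic to $(v\log v)/v_1$ as $v\to\infty$, so any positive $C<1/v_1$ will do once $v_0$ is large.
\item For (4), every $M_k$ covers $M_L$. Like any hyperbolic manifold of finite volume, $M_L$ has a shortest closed geodesic, and we let $s_0$ be its length.
\item Item (7) holds with $K=\Vol(P)/\Vol(F)$, by Proposition \ref{prop:bound}.
\end{itemize}
This proves Theorem \ref{thm:main} in both cases. \qed

\subsection{Remarks}

\begin{rem}
The part of $P$ where $z\leq0$ is the right-angled $4$-polytope with ten facets from the series of Potyagailo and Vinberg \cite{PV}. For $t=1$, the polytope $P$ is made of three copies of it. For $t=1/\sqrt2$, it is glued along a facet to a different right-angled polytope, in the spirit of the hybrids of Gromov and Piatetski-Shapiro \cite{GPS} and of Vinberg \cite{V15}. An earlier description of a hyperbolic $4$-polytope by a box and spheres can be found in \cite{I}.
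\end{rem}

\begin{rem}
Lemma \ref{lem:count} plays the role that Margulis' commensurator theorem has in \cite{BGLM,KR}, and that a congruence argument has in \cite[Section 5.2]{BGLS}. Its proof is a variant of the usual argument for the finiteness of the set of closed geodesics of bounded length. Arithmeticity is irrelevant to it because only the isometries that conjugate the fixed group $R$ into $\Lambda$ have to be considered, rather than the whole commensurator.
\end{rem}

\end{document}
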